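\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\vv}{\mathrm{virt}}
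\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}

\title{Virtual pull-backs for arbitrary Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a functorial virtual pull-back on Kresch's integral Chow groups for every morphism of Artin stacks with a perfect obstruction theory. The morphism need not be of Deligne--Mumford type, the stabilizers need not be affine, and no global resolution is required. We also show that a proper morphism of Deligne--Mumford type has a push-forward compatible with base change exactly when it preserves the abelian rank of stabilizers, and that virtual pull-backs commute with this push-forward. As applications, we obtain an intersection product on every smooth Artin stack and homotopy invariance for all vector bundle stacks.
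\end{abstract}

\tableofcontents

\section{Introduction}
Let $f:F\to G$ be a morphism of Artin stacks with a perfect relative obstruction theory. Extending the Gysin maps of \cite{Fu}, Manolache \cite{Ma} attached to these data a virtual pull-back $f^!:A_*(G)\to A_*(F)$ and showed that it is a functorial bivariant class. Her construction has two hypotheses. The morphism must be of Deligne--Mumford type (DM-type), so that its normal cone is an Artin stack. The source must be stratified by global quotients, that is, it must have affine stabilizers, because this is the case in which Kresch \cite{Kr} proved homotopy invariance for vector bundle stacks. Both hypotheses are still present in the recent account of Cela and Iribar L\'opez (\cite{CI}, Proposition 2.12).

Our main result removes both. \emph{Every morphism of Artin stacks $f:F\to G$ with a perfect obstruction theory $E$ of rank $d$ has virtual pull-backs
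\[f^!_E:A_n(G')\to A_{n+d}(F\times_GG'),\]
defined on Kresch's Chow groups with integer coefficients for every Artin stack $G'$ over $G$. They commute with projective push-forward, with flat pull-back and with each other, and they are functorial for compatible triples} (Theorems \ref{relations}, \ref{functoriality} and \ref{commutativity}). They agree with those of \cite{Ma} whenever the latter are defined.

A bivariant class should also commute with proper push-forward. On Kresch's groups this has been constructed for projective morphisms (\cite{Kr}) and, by Bae, Schmitt and Skowera, for proper DM-type morphisms whose target has affine stabilizers (\cite{BS}, Appendix B). One would like to drop the condition on stabilizers here too. This turns out to be impossible, and we determine how far one can go. \emph{A proper DM-type morphism has a push-forward on rational Chow groups compatible with base change if and only if it preserves the abelian rank of stabilizers. In that case the push-forward can be chosen canonically, it is integral if the morphism is representable, and it commutes with all virtual pull-backs} (Theorems \ref{push} and \ref{sharp}).

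Morphisms which are not of DM-type have been studied before. Poma \cite{Po} considers virtual classes of stacks stratified by global quotients. Aranha and Pstr\k{a}gowski \cite{AP} construct the normal cone of any morphism as a higher stack, and obtain a virtual class in Kresch's groups when the obstruction theory has a global resolution. Khan \cite{Kh} constructs Gysin maps for quasi-smooth morphisms of derived Artin stacks in motivic Borel--Moore homology. For stacks with affine stabilizers he compares this theory with Kresch's (\cite{Kh}, Appendix B), which gives another route to pull-backs in that case. For general stabilizers the two theories are different (Remark \ref{motivic}).

We use several ideas from the literature. The Gysin map of a coherent sheaf is due to Chang and Li \cite{CL} for DM stacks, where Lee \cite{Le} used it to define virtual pull-backs. Our charts are those of \cite{Kr}, \cite{Ma} and \cite{AP}. The use of tame symbols as canonical rational equivalences comes from Rost \cite{Ro} and Kresch \cite{Kr2}. The proof of functoriality uses the double deformation space and the family of complexes of Kim, Kresch and Pantev \cite{KKP}. Defining a push-forward by approximation from the target follows \cite{EG} and \cite{BS}.

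In Section 2 we study cycles on a coherent sheaf over an arbitrary stack and intersect them with the zero section. In Section 3 we specialize cycles to the normal cone in local charts and glue the results to a cycle on the obstruction sheaf. No cone stack or vector bundle stack appears, and this is why the two hypotheses are not needed. Section 4 contains the compatibilities, functoriality and the results on push-forward.

In Section 5 we deduce that the parts of Kresch's main theorem which assume a stratification by global quotients hold without it. In particular the stack $\mathfrak M_{1,0}$ of unmarked prestable curves of genus one, which had to be excluded in \cite{BS}, has a Chow ring.

\paragraph{Notation and conventions.}
Throughout, $k$ is an arbitrary field. Stacks are algebraic in the sense of \cite{LMB} and of finite type over $k$. We write $A_*$ for the Chow groups of \cite{Kr} with integer coefficients, and indicate a change of coefficients by a subscript. Relative dimensions of flat morphisms and ranks of perfect complexes are taken to be constant; otherwise one treats each connected component separately. A morphism is projective if it is a closed embedding followed by the projection from $\pp(\cE)$ for a coherent sheaf $\cE$. We often omit pull-backs of sheaves from the notation.

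Complexes are objects of the stable $\infty$-category of quasi-coherent complexes, as in \cite{AP}. Thus cones and the transitivity triangles of cotangent complexes are functorial.

For a closed embedding of schemes $U\subset M$ with ideal $I$ we write $C_{U/M}\subset N_{U/M}=\Spec\Sym I/I^2$ for the normal cone and the normal sheaf. The deformation space is $D_{U/M}=\Spec\cO_M[t,I/t]$. It equals $M\times\Gm$ over $t\ne0$ and $C_{U/M}$ over $t=0$.

\section{Preliminaries}
\subsection{Background}
\paragraph{Chains.}
For a scheme $X$ of finite type over a field put
\[Z(X)=\bigoplus_{x\in X}\Z,\qquad W(X)=\bigoplus_{x\in X}k(x)^*,\]
and let $\partial:W(X)\to Z(X)$ be the divisor map. We write $K(X)$ for either group, additively, and call its elements \emph{chains}. Restricting a rational function $\rho$ to the components of a cycle $z$ gives $\rho\cdot z\in W(X)$. We use the following facts (\cite{Ro}, Sections 3, 4 and 11).
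\begin{enumerate}
\item Chains have functorial flat pull-backs and proper push-forwards. These commute with $\partial$, and with each other in cartesian squares.
\item Two nonzero rational functions $a,b$ on a subvariety have a tame symbol $\partial\{a,b\}\in W(X)$. It commutes with flat pull-back, and $\partial\partial\{a,b\}=0$.
\item A function $t$ on $X$ defines a specialization $\spe_t:K(\{t\neq0\})\to K(\{t=0\})$. It sends a cycle $z$ to $\partial(t\cdot z)$, and a function $a$ to the part of $\partial\{t,a\}$ on $\{t=0\}$. It commutes with $\partial$, flat pull-back and proper push-forward.
\end{enumerate}
Let $t,\tau$ be two functions and $z$ a cycle on $\{t\tau\ne0\}$. Let $h(z)$ be the part of the tame symbol of $\{t,\tau\}$ on $z$ which lies on $\{t=\tau=0\}$. The remaining part is $\tau\cdot\spe_tz-t\cdot\spe_\tau z$. Applying $\partial$ gives
\begin{equation}\label{two}
\spe_t\spe_\tau z-\spe_\tau\spe_tz=\partial h(z).
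\end{equation}

Both $Z$ and $W$ are sheaves for the smooth topology (see \cite{Vi}, \cite{Kr2}). On a stack, the groups $Z$ and $W$ are defined using integral closed substacks, and their elements are the same as compatible systems of chains on smooth schemes over the stack. In particular $\partial$ and tame symbols make sense on stacks.

\paragraph{Kresch's Chow groups.}
On all stacks, $A_*$ has flat pull-backs and projective push-forwards, which commute in cartesian squares, and pull-back to a vector bundle $V$ is an isomorphism (\cite{Kr}, Theorem 2.1.12 and Section 2.2). We denote the inverse of this isomorphism by $0^!_V$. We use the definition of $A_*$ in the following form.

\begin{lemma}\label{universal}
Let $X$ be a stack and $B$ an abelian group. Suppose that for every projective $r:T\to X$ and every vector bundle $V$ on $T$ we are given a homomorphism $\lambda_{T,V}:Z_{n+\rk V}(V)\to B$ which vanishes on divisors of rational functions. Suppose that these are compatible with pull-back along surjections $V'\to V$ and with push-forward along projective $X$-morphisms $T'\to T$. Then there is a unique $\lambda:A_n(X)\to B$ with
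\[\lambda(r_*0^!_V[z])=\lambda_{T,V}(z).\]
The classes $r_*0^!_V[z]$ generate $A_n(X)$.
\end{lemma}
\begin{proof}
By \cite{Kr}, Definitions 2.1.4, 2.1.9 and 2.1.11, we have $A_n(X)=\varinjlim_T\widehat A_nT/\widehat B_nT$. Here $\widehat A_nT$ is the limit, along surjections, of the groups of cycles modulo rational equivalence on vector bundles over $T$. The subgroup $\widehat B_nT$ consists of differences of the push-forwards of one class along two projective $X$-morphisms to $T$. The first compatibility defines $\lambda$ on $\widehat A_nT$. The second shows that it kills $\widehat B_nT$ and passes to the limit.

The class represented by $(T,V,z)$ is $r_*0^!_V[z]$, because the pull-backs of $z$ along the two projections $V\oplus V\to V$ are rationally equivalent (\cite{Kr}, Remark 2.1.5).
\end{proof}

\subsection{Cycles on coherent sheaves}
\begin{definition}
A \emph{family} $\cV$ on a stack $X$ assigns a finite-dimensional vector space $\cV(x)$ to every field-valued point $x$, compatibly with isomorphisms of points and with field extensions. We regard $\cV(x)$ as an affine space. For a scheme $U$ over $X$ we put
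\[K(U,\cV)=\bigoplus_{x\in U}K(\cV(x)).\]
\end{definition}
For a morphism $U'\to U$ we have $K(U',\cV)=\bigoplus_{x\in U}K(U'_x\times\cV(x))$. The projections $U'_x\times\cV(x)\to\cV(x)$ therefore define flat pull-back and proper push-forward. We can also pull chains back along a surjection of families and push them forward along an injection; both maps are injective. These four operations commute in cartesian squares, as one sees over each point $x$. Smooth descent also holds point by point.

We define $K(X,\cV)$ to be the group of systems $c=(c_U)$, with $c_U\in K(U,\cV)$ for every smooth $U\to X$, which are compatible with pull-back along smooth $X$-morphisms. By descent, the four operations extend to stacks, with push-forward along projective morphisms.

The fibres of an abelian cone $N=\Spec\Sym\cN$ form a family, and $K(X,\cV\oplus N)=K(N,\cV)$. A coherent sheaf $\cF$ gives the family $\cF(x)=x^*\cF$. For a vector bundle and its sheaf of sections the two families coincide.

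Let $\cF$ be coherent on an affine scheme $U$, and let $V_0\to V\to\cF\to0$ be a presentation by vector bundles. By descent along $V(x)\to\cF(x)$, pull-back identifies $K(U,\cF)$ with the group of chains on $V$ which have the same pull-back under the projection and the addition map $V\times_UV_0\to V$. Both maps are smooth, so these subgroups are preserved by $\partial$, and by $\spe_t$ for a function $t$ on $U$.

The resulting operations do not depend on $V$. Indeed, if $V'\to\cF$ is another surjection, then $V\oplus V'\to\cF$ factors through surjections onto $V$ and onto $V'$. Thus $\partial$ and $\spe_t$ are defined on $K(X,\cF)$ for every coherent sheaf on a stack. They commute with flat pull-back, projective push-forward and pull-back along surjections of coherent sheaves.

A point $v\in\cF(x)$, where $x\in U$ and $U\to X$ is smooth, is given the degree
\[\operatorname{trdeg}_kk(v)-\dim\cF(x)-\dim(U/X).\]
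Let $Z_n(X,\cF)$ be the group of cycles of degree $n$, and $A^\circ_n(X,\cF)$ its quotient by the boundaries. Pull-back along surjections preserves the degree. For a vector bundle, $Z_n(X,V)=Z_{n+\rk V}(V)$.

\begin{definition}
Let $N=\Spec\Sym\cN$ be an abelian cone and $\cF$ a coherent sheaf on a scheme $U$. A section $\alpha$ of $\cN\otimes\cF$ gives a map of families $\alpha:N\to\cF$. We call $\alpha$ \emph{balanced} if $\dim\ker\alpha(x)+\dim\cF(x)$ does not depend on $x$. A chain $c\in K(N)$ \emph{corresponds} to $c'\in K(U,\cF)$ if there is a chain on the family $\im\alpha$ with pull-back $c$ and push-forward $c'$.
\end{definition}
Correspondence is additive, and corresponding chains determine each other.

\begin{lemma}\label{transport}
If $\alpha$ is balanced, then $\partial$ and $\spe_t$ take corresponding chains to corresponding chains.
\end{lemma}
\begin{proof}
We may assume that $U$ is affine and reduced. Choose a presentation $V_0\to V\to\cF\to0$ and lift $\alpha$ to a linear map $N\to V$. Let $\beta:N\times_UV_0\to V$ be the sum of the two maps to $V$. The number
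\[\dim\ker\beta(x)=\dim\ker\alpha(x)+\dim\cF(x)+\rk V_0-\rk V\]
is constant. Hence the cokernel of $V^\vee\to\cN\oplus V_0^\vee$ is locally free, and the image $\cN^\flat$ of this map is a direct summand. Therefore $\beta$ factors as
\[N\times_UV_0\xrightarrow{\ \pi\ }N^\flat=\Spec\Sym\cN^\flat\xrightarrow{\ i\ }V,\]
where $\pi$ is the projection of a vector bundle and $i$ is a closed embedding. The fibre $N^\flat(x)$ is the preimage of $\im\alpha(x)$ in $V(x)$.

We claim that $c$ corresponds to $c'$ if and only if there is $b\in K(N^\flat)$ such that $\pi^*b$ is the pull-back of $c$ and $i_*b$ is the pull-back of $c'$. Given a chain on $\im\alpha$, take $b$ to be its pull-back. Conversely, if $b$ exists, then $c'$ is supported on $\im\alpha$. The pull-back of this chain on $\im\alpha$ to $N$ equals $c$, since the two agree on $N\times_UV_0$.

The criterion involves only flat pull-backs and a closed embedding, so it is preserved by $\partial$ and $\spe_t$.
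\end{proof}

\subsection{The Gysin map of a coherent sheaf}
We adapt the construction of \cite{CL} to Kresch's groups.

\begin{construction}\label{models}
Let $\cF$ be coherent on a stack $X$ and let $S\subset X$ be an integral closed substack. A \emph{model} for $S$ consists of a projective birational morphism $r:T\to S$, with $T$ integral, and a surjection $q:r^*\cF\to V$ onto a vector bundle which is generically an isomorphism. Thus $V$ is $r^*\cF$ modulo torsion.

Models exist: $\cF|_S$ is locally free of some rank $e$ on a dense open substack, and we take the closure of this substack in the Grassmannian of rank $e$ quotients of $\cF|_S$. Two models are dominated by a third, the main component of their fibre product.

Every chain in $K(X,\cF)$ is uniquely a finite sum of chains $c_S$, where $c_S$ lies over the generic point of $S$. Over the locus where $r$ and $q$ are isomorphisms, $c_S$ is an ordinary chain on $V$. Taking closures we get
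\begin{equation}\label{present}
c_S=r_*q^*b
\end{equation}
for a unique $b\in K(V)$ lying over the generic point of $T$. The cycles $r_*q^*[B]$, with $B\subset V$ integral and dominating $T$, form a basis of $Z(X,\cF)$. We call them \emph{primes}.

We define $\gamma:Z_n(X,\cF)\to A_n(X)$ by $\gamma(c_S)=r_*0^!_V[b]$. This does not depend on the model, because $0^!_V$ commutes with projective push-forward.
\end{construction}

\begin{proposition}\label{gysin}
(i) If $\cF$ is a vector bundle $V$, then $\gamma(z)=0^!_V[z]$.\\
(ii) If $\psi:\cF'\to\cF$ is surjective, then $\gamma\psi^*=\gamma$.\\
(iii) The map $\gamma$ commutes with projective push-forward.\\
(iv) The map $\gamma$ commutes with flat pull-back.\\
(v) We have $\gamma\partial=0$.
\end{proposition}
\begin{proof}
(i) Take $T=S$.

(ii) Choose $T\to S$ which carries models $V'$ and $V$ for both sheaves. Then $\psi$ induces a surjection $V'\to V$, and the cycle on $V'$ attached to $\psi^*c_S$ is the pull-back of $b$.

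(iii) Let $p:X'\to X$ be projective and let $c'$ lie over the generic point of $S'\subset X'$. Take a model $(T,V)$ for $S=p(S')$. The component $T'$ of $S'\times_ST$ which dominates $S'$, with the pull-back of $V$, is a model for $S'$. If $b'$ is attached to $c'$, then its push-forward along $T'\to T$ is attached to $p_*c'$. The claim follows.

By (i)--(iii), the formula $\gamma(r_*q^*b)=r_*0^!_V[b]$ holds for any projective $r$, any surjection $q$ onto a vector bundle and any cycle $b$. Both sides of (iv) are computed by applying this formula to (\ref{present}) and to its flat base change. For (v), apply (\ref{present}) to $W$. We get $\gamma\partial(r_*q^*b)=r_*0^!_V[\partial b]=0$.
\end{proof}

\begin{lemma}\label{homotopy}
Let $\cF$ be coherent on $X\times\pp^1$ and let $z\in Z(X\times\pp^1,\cF)$ lie over the generic point of $\pp^1$. For $a\in\pp^1(k)$ let $z_a$ be its specialization at $a$. Then $\gamma(z_a)\in A_*(X)$ does not depend on $a$. If $\cF$ is pulled back from $X$, then neither does the class of $z_a$ in $A^\circ_*(X,\cF)$.
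\end{lemma}
\begin{proof}
If $\rho$ is a rational function on $\pp^1$ with divisor $a-b$, then $\partial(\rho\cdot z)=z_a-z_b$ on $X\times\pp^1$. For the first claim apply $\gamma$ and push forward to $X$. For the second, push forward directly.
\end{proof}

\section{Construction}
\subsection{Obstruction theories and charts}
\begin{definition}
Let $f:F\to G$ be any morphism of stacks. A \emph{perfect obstruction theory} for $f$ is a morphism $\phi:E\to L_f$, where $E$ is perfect of amplitude $[-1,1]$, such that $h^1(\phi)$ and $h^0(\phi)$ are isomorphisms and $h^{-1}(\phi)$ is surjective. We put $d=\rk E$ and $\Ob=h^1(E^\vee)$.
\end{definition}
If $f$ is of DM-type, then $h^1(E)=0$ and we recover the notion of \cite{BF}, \cite{Ma}. For a base change $f':F'\to G'$, the cone of $L_f|_{F'}\to L_{f'}$ lies in degrees $\le-2$. So $E$ induces a perfect obstruction theory for $f'$, and its obstruction sheaf is the pull-back of $\Ob$.

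We define families $T^i_f$ on $F$ by $T^i_f(x)=H^i((x^*L_f)^\vee)$. By Nakayama's lemma, the condition on $\phi$ says that at every point the map $T^i_f(x)\to H^i(x^*E^\vee)$ is bijective for $i\le0$ and injective for $i=1$. In particular we have an injection of families $T^1_f\to\Ob$.

\begin{definition}
A \emph{chart} for a sequence of stacks $F_1\to\dots\to F_m$ is a sequence of closed embeddings of schemes $U_1\subset\dots\subset U_m$, with smooth morphisms $U_i\to F_i$ which make the diagram commute. It is \emph{surjective} if $U_1\to F_1$ is. A \emph{morphism of charts} is a compatible collection of smooth $F_i$-morphisms $U_i'\to U_i$.
\end{definition}
We only need $m=2,3$. To construct a surjective chart, choose smooth surjections from affine schemes $U_m\to F_m$ and $U_i\to F_i\times_{F_{i+1}}U_{i+1}$. Then, for $i=1,\dots,m-1$ in turn, embed $U_i$ in an affine space and multiply $U_{i+1},\dots,U_m$ by that space. Given two charts, a surjective chart for the sequence $(U_i\times_{F_i}U'_i)_i$ maps to both. We call it a \emph{common refinement}.

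Let $U\subset M$ be a chart for $f$, with ideal $I$. The composition $E|_U\to L_f|_U\to L_{U/M}\to I/I^2[1]$ defines a section $\alpha$ of $h^1(E^\vee\otimes I/I^2)=\Ob\otimes I/I^2$. As a map of families it is the composition $N_{U/M}=T^1_{U/M}\to T^1_f\to\Ob$.

\begin{lemma}\label{balanced}
The map $N_{U/M}\to T^1_f$ is surjective, for any morphism $f$. If $f$ has a perfect obstruction theory, then $\alpha$ is balanced, with
\[\dim\ker\alpha(x)+\dim\Ob(x)=\dim(M/G)-\dim(U/F)-d.\]
\end{lemma}
\begin{proof}
The morphisms $M\to G$ and $U\to F$ are smooth and representable. The transitivity triangles therefore give exact sequences of families
\begin{gather*}
0\to T^0_{U/G}\to T^0_{M/G}\to N_{U/M}\to T^1_{U/G}\to0,\\
0\to T^{-1}_f\to T^0_{U/F}\to T^0_{U/G}\to T^0_f\to0,
\end{gather*}
and an isomorphism $T^1_{U/G}\simeq T^1_f$. Now use $d=\dim T^0_f(x)-\dim T^{-1}_f(x)-\dim\Ob(x)$.
\end{proof}

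\begin{lemma}\label{smooth}
Let $(U'\subset M')\to(U\subset M)$ be a morphism of closed embeddings of schemes, with $U'\to U$ and $M'\to M$ smooth. Then $D_{U'/M'}\to D_{U/M}$ is smooth, $N_{U'/M'}\to N_{U/M}|_{U'}$ is smooth and surjective, and $C_{U'/M'}$ is the preimage of $C_{U/M}$.
\end{lemma}
\begin{proof}
Away from $U'$ there is nothing to prove. The map $U'\to U\times_MM'$ is a closed embedding of smooth $U$-schemes. So near a point of $U'$ there is an \'etale map $M'\to M\times\A^a\times\A^b$ for which $U'$ is the preimage of $U\times\A^a\times0$. Then $D_{U'/M'}$ is an \'etale base change of $D_{U/M}\times\A^{a+b}$, and likewise for $N$ and $C$.
\end{proof}

For a chart $\xi=(U_i)$ put $N_\xi=\bigoplus_iN_{U_i/U_{i+1}}|_{U_1}$. By Lemma \ref{balanced} it surjects onto $T^1=\bigoplus_iT^1_{F_i/F_{i+1}}$. Let $\cV$ be a family on $F_1$. By Lemma \ref{smooth}, chains in $K(U_1,\cV\oplus N_\xi)$ can be pulled back along morphisms of charts.

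\begin{lemma}\label{descent}
Suppose that for every chart $\xi$ we have a chain $c_\xi\in K(U_1,\cV\oplus N_\xi)$, compatibly with morphisms of charts. Then there is a unique chain in $K(F_1,\cV\oplus T^1)$ whose pull-back to each chart is $c_\xi$.
\end{lemma}
\begin{proof}
Let $\xi$ be a surjective chart, and let $a,b:\xi'\to\xi$ be a common refinement of $\xi$ with itself. We claim that
\begin{equation}\label{surj}
N_{\xi'}\to a^*N_\xi\times_{T^1}b^*N_\xi
\end{equation}
is surjective. It suffices to treat one summand, given by a chart $U\subset M$ for a morphism $F\to G$. By smoothness, the cotangent complex of $U\times_FU\to M\times_GM$ is the homotopy pushout of the two pull-backs of $L_{U/M}$ over $L_{F/G}$. By the Mayer--Vietoris sequence, its $T^1$ surjects onto the fibre product in (\ref{surj}). By Lemma \ref{balanced}, the normal sheaf of the refinement surjects onto this $T^1$. This proves the claim.

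Hence $a^*c_\xi$ and $b^*c_\xi$ have the same pull-back to the fibre product. So $a^*c_\xi$ is invariant under translation by $\ker(a^*N_\xi\to T^1)$. As $a^*$ is injective, $c_\xi$ is invariant too. It is therefore the pull-back of some $\bar c\in K(U_1,\cV\oplus T^1)$, and $a^*\bar c=b^*\bar c$. Since $U_1'\to U_1\times_{F_1}U_1$ is smooth and surjective, $\bar c$ descends to $F_1$. For any other chart $\eta$, the pull-back of $\bar c$ equals $c_\eta$, because the two agree on a common refinement of $\xi$ and $\eta$. Uniqueness is clear.
\end{proof}

\subsection{Definition of virtual pull-backs}
We fix a morphism $f:F\to G$ and a perfect obstruction theory $E$.

\begin{construction}\label{sigma}
Let $\cF$ be coherent on $G$ and let $c\in K(G,\cF)$. For a chart $\xi=(U\subset M)$ we specialize on $D_{U/M}$ and put
\[c_\xi=\spe_t(c_M\times\Gm)\in K(C_{U/M},\cF)\subset K(U,\cF\oplus N_{U/M}).\]
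By Lemma \ref{smooth} these chains are compatible with morphisms of charts. By Lemma \ref{descent} they come from a chain $\sigma^0(c)\in K(F,\cF\oplus T^1_f)$. Pushing forward along $T^1_f\to\Ob$, we obtain
\[\sigma:K(G,\cF)\to K(F,\cF\oplus\Ob).\]
Thus $\sigma(c)$ is characterized by the fact that $c_\xi$ corresponds to $\sigma(c)_U$ in every chart. We also write $\sigma$ for the map attached to any base change of $f$.
\end{construction}

\begin{proposition}\label{sigmaprop}
(i) The map $\sigma$ raises degrees by $d$ and commutes with pull-back along surjections $\cF'\to\cF$.\\
(ii) If $\cF$ is a vector bundle, then $\sigma$ commutes with $\partial$.\\
(iii) The map $\sigma$ commutes with pull-back along flat morphisms $G'\to G$ and with push-forward along projective morphisms $G'\to G$.
\end{proposition}
\begin{proof}
(i) The degree is given by Lemma \ref{balanced}. Each step of the construction commutes with pull-back along surjections.

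(ii) We have $(\partial c)_\xi=\partial(c_\xi)$. Apply Lemma \ref{transport} to the abelian cone $\cF\oplus N_{U/M}$ and the balanced map $\id\oplus\alpha$.

(iii) Let $U\subset M$ be a surjective chart for $f$. In the flat case, let $M'$ be a smooth atlas of $M\times_GG'$ and put $U'=U\times_MM'$. This is a surjective chart for the base change of $f$. Its deformation space, normal sheaf and map $\alpha$ are pulled back from those of $U\subset M$. The claim follows because $\spe_t$ commutes with flat pull-back.

In the projective case put $M'=M\times_GG'$ and $U'=U\times_MM'$, and call this chart $\xi'$. The morphism $D_{U'/M'}\to D_{U/M}$ is proper. So if $c$ is the push-forward of $c'$, then $c_\xi$ is the push-forward of $c'_{\xi'}$, first along the inclusion $N_{U'/M'}\subset N_{U/M}|_{U'}$ and then along $U'\to U$. By Lemma \ref{balanced}, the maps from $N_{U'/M'}(x)$ and from $N_{U/M}(x)$ to $\Ob(x)$ have kernels of the same dimension. They therefore have the same kernel, so the first push-forward does not change the corresponding chain on $\cF\oplus\Ob$. The second commutes with the operations which define correspondence.
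\end{proof}

Let $G'\to G$ be any morphism and $F'=F\times_GG'$. For a projective $r:T\to G'$, let $r_F:F\times_GT\to F'$ be its base change. By Propositions \ref{gysin} and \ref{sigmaprop}, the maps $z\mapsto r_{F*}\gamma(\sigma z)$ on the groups $Z_n(T,V)$ satisfy the hypotheses of Lemma \ref{universal}.

\begin{definition}\label{vp}
The \emph{virtual pull-back} $f^!=f^!_E:A_n(G')\to A_{n+d}(F')$ is the unique homomorphism such that
\[f^!(r_*0^!_V[z])=r_{F*}\gamma(\sigma z).\]
If $G$ has pure dimension, we put $[F]^{\vv}=f^![G]$.
\end{definition}
Applying the same two propositions to (\ref{present}), we see that for every coherent sheaf $\cF$ on $G'$
\begin{equation}\label{key}
f^!\gamma(z)=\gamma(\sigma z),\qquad z\in Z(G',\cF).
\end{equation}

\section{Basic properties}
\subsection{Compatibilities and functoriality}
\begin{theorem}\label{relations}
Let $f:F\to G$ be a morphism of Artin stacks with a perfect obstruction theory $E$. Let $G''\xrightarrow{p}G'\to G$ be morphisms of Artin stacks, and let $f':F'\to G'$ and $q:F''\to F'$ be the base changes of $f$ and $p$.\\
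(i) (Push-forward) If $p$ is projective, then $f^!p_*=q_*f^!$.\\
(ii) (Pull-back) If $p$ is flat, then $f^!p^*=q^*f^!$.\\
(iii) (Compatibility) With the induced obstruction theory on $f'$, we have $f'^!=f^!$ on $A_*(G'')$.\\
(iv) (Normalization) If $f$ is smooth and $E=L_f$, then $f^!=f'^*$ on $A_*(G')$.

Moreover, a collection of maps $A_*(G')\to A_*(F')$ which satisfies (i) and (ii) is determined by its values on the fundamental classes of integral stacks $G'$.
\end{theorem}
\begin{proof}
Parts (i) and (iii) are immediate from Definition \ref{vp}. The flat pull-back of $r_*0^!_V[z]$ is given by the base change of $(T,V,z)$, so (ii) follows from Propositions \ref{gysin} (iv) and \ref{sigmaprop} (iii). A collection satisfying (ii) commutes with $0^!_V$, so the last assertion follows from Lemma \ref{universal}.

It is now enough to prove (iv) for the class of an integral $G'$. In a chart $\xi=(U\subset M)$ for $f'$ both schemes are smooth over $G'$. So the embedding is regular and $[G']_\xi=[N_{U/M}]$. As $\Ob=0$, we get $\sigma[G']=[F']$.
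\end{proof}

\begin{proposition}\label{compare}
If $f$ is of DM-type and $F'$ is stratified by global quotients, then $f^!:A_*(G')\to A_*(F')$ is the virtual pull-back of \cite{Ma}.
\end{proposition}
\begin{proof}
Both operations commute with flat pull-back and projective push-forward. Vector bundles and projective stacks over $F'$ are again stratified by global quotients. As above, we may therefore assume that $G'=G$ is integral and consider only $[G]$.

Let $\pi:\mathfrak E=h^1/h^0(E^\vee)\to F$. Locally $\mathfrak E=[E_1/E_0]$, and $E_0\to E_1\to\Ob\to0$ is a presentation. Hence $Z(\mathfrak E)=Z(F,\Ob)$. Under this identification $\sigma[G]$ is the cycle of the intrinsic normal cone $\mathfrak C_{F/G}$, since $C_{U/M}$ is the preimage of $\mathfrak C_{F/G}$ under the smooth map $N_{U/M}\to\mathfrak N_{F/G}$.

A surjection $q:r^*\Ob\to V$ induces a smooth map $r^*\mathfrak E\to V$. So the class of $r_*q^*b$ in $A_*(\mathfrak E)$ is $\pi^*r_*0^!_V[b]$. We obtain $[\mathfrak C_{F/G}]=\pi^*\gamma(\sigma[G])=\pi^*f^![G]$, which is the definition in \cite{Ma}.
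\end{proof}

\begin{definition}
Let $F\xrightarrow{f}G\xrightarrow{g}H$ be morphisms of stacks. Perfect obstruction theories $\phi_f$, $\phi_g$, $\phi_{gf}$ form a \emph{compatible triple} if they give a morphism from a distinguished triangle
\[f^*E_g\xrightarrow{\ \varphi\ }E_{gf}\to E_f\to f^*E_g[1]\]
to the triangle $f^*L_g\to L_{gf}\to L_f\to f^*L_g[1]$. As in \cite{Ma}, the squares need only commute in the derived category.
\end{definition}

\begin{theorem}[Functoriality]\label{functoriality}
Let $F\xrightarrow{f}G\xrightarrow{g}H$ be morphisms of Artin stacks with a compatible triple. Then $(g\circ f)^!=f^!\circ g^!$ on $A_*(H')$, for every Artin stack $H'$ over $H$.
\end{theorem}
\begin{proof}
We attach subscripts $f$, $g$, $gf$ to $\Ob$, $\alpha$ and $\sigma$.

\textit{Step 1.} We first arrange that $\phi_f$ is induced by the other two maps. Choose a homotopy for the square formed by $\phi_g$ and $\phi_{gf}$, and identify $E_f$ with $\cone(\varphi)$. We get a map of cones $\phi'_f:E_f\to L_f$, which also completes $(\phi_g,\phi_{gf})$ to a morphism of triangles. The same is then true of $\phi_s=(1-s)\phi_f+s\phi'_f$ on $F\times\A^1$. By the five lemma, $\phi'_f$ is an obstruction theory and $\phi_s$ induces an injection of families $T^1_f\to\Ob_f$ on $F\times\A^1$.

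For a cycle $z$ on $G$, push $\sigma^0_f(z)\times\A^1$ forward along this injection. In a chart $\xi$, the result corresponds to $z_\xi\times\A^1$ under the balanced map $(1-s)\alpha_f+s\alpha'_f$. By Lemma \ref{transport}, its specializations at $s=0$ and $s=1$ are the cycles $\sigma z$ defined by $\phi_f$ and by $\phi'_f$. They have the same image under $\gamma$ by Lemma \ref{homotopy}. The same argument applies after any base change. By Theorem \ref{relations}, $\phi_f$ and $\phi'_f$ define the same virtual pull-back, so we may assume $\phi_f=\phi'_f$.

Our data are stable under base change. By Theorem \ref{relations} and (\ref{key}), it now suffices to prove
\begin{equation}\label{goal}
\gamma(\sigma_{gf}z)=\gamma(\sigma_f\sigma_gz)\qquad\text{for }z\in Z(H).
\end{equation}

\textit{Step 2.} For a morphism of complexes $a:A\to B$ on a stack $X$, define a complex on $X\times\Spec k[\tau]$ by
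\[R(a)=\cone\big(A[\tau]\xrightarrow{(\tau,-a)}A[\tau]\oplus B[\tau]\big).\]
It restricts to $B$ over $\tau\ne0$ and to $A\oplus\cone(a)$ over $\tau=0$, functorially in $a$. Hence $R(\varphi)$ is perfect of amplitude $[-1,1]$, and $\Ob_\tau=h^1(R(\varphi)^\vee)$ restricts to $\Ob_{gf}$ over $\tau\neq0$ and to $\Ob_g\oplus\Ob_f$ over $\tau=0$. Put
\[y=\spe_\tau(\sigma_{gf}z\times\Gm)\in Z(F,\Ob_g\oplus\Ob_f).\]
Extend $\Ob_\tau$ to $F\times\pp^1$ by gluing it to the pull-back of $\Ob_{gf}$ over $\pp^1\setminus0$. Lemma \ref{homotopy} gives $\gamma(y)=\gamma(\sigma_{gf}z)$. It remains to show that $\sigma_f\sigma_gz-y$ is a boundary.

\textit{Step 3.} Let $\xi=(U\subset U'\subset M)$ be a chart for $F\to G\to H$, and let $I\supset J$ be the ideals of $U$ and $U'$ in $M$. Form $D_{U'/M}$ with parameter $\tau$. The ideal of $U\times\A^1$ in it is $\tilde I=I[\tau]\oplus\bigoplus_{i\ge1}J^i\tau^{-i}$, so
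\[\tilde I/\tilde I^2=(J/IJ)\,\tau^{-1}\oplus(I/I^2)[\tau].\]
This is the cokernel of $(\tau,-\mathrm{can}):(J/IJ)[\tau]\to(J/IJ\oplus I/I^2)[\tau]$. In other words, it is the top cohomology sheaf $h^{-1}$ of $R(L_{U'/M}|_U\to L_{U/M})$. Put $N_\tau=\Spec\Sym\tilde I/\tilde I^2$. It restricts to $N_{U/M}$ over $\tau\neq0$ and to $N_\xi=N_{U'/M}|_U\oplus N_{U/U'}$ over $\tau=0$.

The square of Step 1 and the chart give a morphism from the arrow $\varphi|_U$ to the arrow $L_{U'/M}|_U\to L_{U/M}$. Applying $R$, we get a map $R(\varphi)|_{U\times\A^1}\to\tilde I/\tilde I^2[1]$, and hence $\alpha_\tau:N_\tau\to\Ob_\tau$. It equals $\alpha_{gf}$ over $\tau\neq0$, and by Step 1 it equals $\alpha_g\oplus\alpha_f$ over $\tau=0$. The constants of Lemma \ref{balanced} for $\alpha_g$ and $\alpha_f$ add up to the constant for $\alpha_{gf}$. So $\alpha_\tau$ is balanced.

\textit{Step 4.} Consider the deformation space of $U\times\A^1\subset D_{U'/M}$,
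\[D=\Spec\cO_M[\tau,\,t,\,I/t,\,J/(\tau t)].\]
Its fibre over $t=0$ is closed in $N_\tau$. Let $\tilde z=z_M\times\Gm^2$, a cycle on $\{t\tau\ne0\}$. We compute its two iterated specializations, which are cycles on $N_\xi$.

Over $\tau\neq0$ we have $D=D_{U/M}\times\Gm$, so $\spe_t\tilde z=z_{(U\subset M)}\times\Gm$. This corresponds to $(\sigma_{gf}z)_U\times\Gm$. By Lemma \ref{transport} for $\alpha_\tau$, the cycle $\spe_\tau\spe_t\tilde z$ corresponds to $y_U$.

Over $t\neq0$ we have $D=D_{U'/M}\times\Gm$, so $\spe_\tau\tilde z=z'\times\Gm$, where $z'=z_{(U'\subset M)}$ is a cycle on $C_{U'/M}$. The functions $t$, $I/t$ and $J/(\tau t)$ embed the scheme-theoretic closure of $C_{U'/M}\times\Gm$ in $D$ as a closed subscheme of $N_{U'/M}\times_{U'}D_{U/U'}$. Over $t=0$ this is the given embedding in $N_\xi$. Over $t\ne0$ it is $(v,t)\mapsto(v/t,t)$, which preserves $z'\times\Gm$ because the components of $z'$ are cones. So $\spe_t\spe_\tau\tilde z$ is the specialization of $z'\times\Gm$ in $N_{U'/M}\times_{U'}D_{U/U'}$.

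Apply Lemma \ref{transport} to the pull-back of $\alpha_g$ to $D_{U/U'}$. It shows that this specialization corresponds, under $\alpha_g\oplus\id$, to
\[\spe_t((\sigma_gz)_{U'}\times\Gm)=(\sigma_gz)_{(U\subset U')}\in Z(U,\Ob_g\oplus N_{U/U'}).\]
By definition the latter corresponds to $(\sigma_f\sigma_gz)_U$ under $\id\oplus\alpha_f$. Hence $\spe_t\spe_\tau\tilde z$ corresponds to $(\sigma_f\sigma_gz)_U$ under $\alpha_g\oplus\alpha_f$.

\textit{Step 5.} By (\ref{two}), the difference of the two iterated specializations is $\partial h_\xi$, where $h_\xi=h(\tilde z)\in W(N_\xi)$. Apply Lemma \ref{smooth} twice to a morphism of charts. It gives a smooth morphism between the spaces $D$, which over $t=\tau=0$ is a base change of the map between the cones $N_\xi$. Since tame symbols commute with flat pull-back, the $h_\xi$ are compatible with morphisms of charts. By Lemma \ref{descent} they come from an element of $W(F,T^1_g\oplus T^1_f)$. Let $h\in W(F,\Ob_g\oplus\Ob_f)$ be its push-forward.

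By Lemma \ref{transport}, $\partial h_\xi$ corresponds to $(\partial h)_U$. Together with Step 4 this gives $\sigma_f\sigma_gz-y=\partial h$. Now (\ref{goal}) follows from Proposition \ref{gysin} (v).
\end{proof}

\begin{corollary}
If moreover $H$ has pure dimension, then the virtual classes $[G]^{\vv}=g^![H]$ and $[F]^{\vv}=(g\circ f)^![H]$ satisfy $f^![G]^{\vv}=[F]^{\vv}$.\qed
\end{corollary}

\begin{theorem}[Commutativity]\label{commutativity}
Let $f_i:F_i\to G_i$, $i=1,2$, be morphisms with perfect obstruction theories $E_i$, and let $G'$ be an Artin stack over $G_1\times G_2$. Then $f_1^!f_2^!=f_2^!f_1^!$ on $A_*(G')$.
\end{theorem}
\begin{proof}
By Theorem \ref{relations} (iii) we may assume $G_1=G_2=G'$. Let $F=F_1\times_{G'}F_2$. The maps $E_i\to L_{F_i/G'}\to L_{F/G'}$ define $E_1\oplus E_2\to L_{F/G'}$. We get a morphism from the split triangle $E_1\to E_1\oplus E_2\to E_2$ to the transitivity triangle of $F\to F_1\to G'$. Its third square commutes because $E_2\to L_{F/F_1}$ factors through $L_{F/G'}$. By the five lemma $E_1\oplus E_2$ is a perfect obstruction theory, and by Theorem \ref{functoriality} its virtual pull-back is $f_2^!f_1^!$. By symmetry it is also $f_1^!f_2^!$.
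\end{proof}

\subsection{Proper push-forward}
We recall some structure theory (see \cite{Br}). A group scheme $\Gamma$ of finite type over a field has a smallest normal subgroup $\Gamma_\ant$ with affine quotient. This subgroup is smooth, connected and commutative. Its only regular functions are the constants, so all its linear representations are trivial. The \emph{abelian rank} of $\Gamma$ is the dimension of the abelian variety in the Chevalley decomposition of $\Gamma^0_{\mathrm{red}}$, over an algebraic closure. It is additive in exact sequences and vanishes exactly for affine groups.

\begin{definition}
A DM-type morphism $p:Y\to X$ is \emph{admissible} if $\Aut(y)$ and $\Aut(p(y))$ have the same abelian rank for every geometric point $y$ of $Y$.
\end{definition}

\begin{remark}\label{admissible}
For a homomorphism $\Gamma'\to\Gamma$ with finite kernel the following are equivalent: the abelian ranks are equal; $\Gamma'_\ant\to\Gamma_\ant$ is surjective; the image of $\Gamma'$ contains $\Gamma_\ant$. Indeed, if the ranks are equal, then the cokernel of $\Gamma'_\ant\to\Gamma_\ant$ is affine, hence trivial. The other implications are clear.

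It follows that admissible morphisms are stable under composition and base change. They include all DM-type morphisms to stacks with affine stabilizers. They also include all projective morphisms, because $\Aut(x)_\ant$ acts trivially on $\pp(\cE(x))$.
\end{remark}

For a DM-type morphism we put $\Lambda=\Z$ if it is representable, and $\Lambda=\Q$ otherwise. The next proposition says that, along an admissible morphism, coherent sheaves from the target can replace vector bundles on the source.

\begin{proposition}\label{approx}
Let $T\to X$ be admissible, $V$ a vector bundle on $T$ and $n\in\Z$. There is a coherent sheaf $\cF_0$ on $X$ such that the pull-back
\[A^\circ_n(T,\cF)_\Lambda\to A^\circ_n(T,\cF\oplus V)_\Lambda\]
is bijective for every coherent sheaf $\cF$ on $X$ which has $\cF_0$ as a direct summand.
\end{proposition}
\begin{proof}
\textit{Step 1.} We find a coherent sheaf $\cE$ on $X$ with the following property at every geometric point $y$ of $T$.
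\begin{itemize}
\item[$(*)$] The kernel of the action of $\Aut(y)$ on $\cE(y)$ acts on $V(y)$ through a finite group scheme, and acts trivially if $\Lambda=\Z$.
\end{itemize}
The condition is constructible in $y$ and is preserved by adding summands to $\cE$. By noetherian induction it suffices to treat one point $y$. Let $x$ be its image.

A dense open substack of the closure of $x$ is a gerbe over an affine scheme (\cite{LMB}, 11.5). Hence $j:B\Aut(x)\to X$ is quasi-affine. Let $\mathcal R$ be a faithful representation of $\Aut(x)/\Aut(x)_\ant$. Then $j^*j_*\mathcal R\to\mathcal R$ is surjective, and $j_*\mathcal R$ is the union of its coherent subsheaves (\cite{LMB}, 15.4). So $\cE(x)$ surjects onto $\mathcal R$ for some coherent $\cE$. The kernel in $(*)$ is then the preimage of $\Aut(x)_\ant$. By Remark \ref{admissible}, it is generated by $\Aut(y)_\ant$ and the finite kernel of $\Aut(y)\to\Aut(x)$. This gives $(*)$.

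\textit{Step 2.} Put $\cF_0=\cE^{\oplus m}$. In a vector space of dimension $e$, with $1\le e\le m$, the $m$-tuples which do not span have codimension $m-e+1$. We can therefore choose $m$, independently of $\cF$, so that the $m$ vectors span $\cE$ at the generic point of every prime of $(T,\cF)$ of degree at least $n$.

Let $w=r_*q^*[B]$ be a prime of $(T,\cF)$, as in Construction \ref{models}. The map $\iota=r_*(q\oplus\id)^*:K(B,V)\to K(T,\cF\oplus V)$ commutes with $\partial$. We say that a chain \emph{lies over $w$} if it is the image of a chain lying over the generic point of $B$. Every chain $c$ on $(T,\cF\oplus V)$ is uniquely a finite sum of chains $c_w$ lying over primes $w$. The chains over proper closed substacks of $B$ are sent by $\iota$ to chains over primes of degree less than $\deg w$.

Suppose $\deg w\ge n$. The generic stabilizer of $B$ fixes vectors which span $\cE$, so $(*)$ applies to it. We claim that there is a projective generically finite morphism $\nu:B'\to B$, with $B'$ integral and $\deg\nu$ invertible in $\Lambda$, such that $V$ is generically trivial on $B'$. If $\Lambda=\Z$, then $V$ descends from the generic gerbe of $B$ to the field $k(B)$, and we take $B'=B$. Otherwise the stabilizer has finite orbits on frames of $V$. A closed point of the frame bundle over the generic gerbe is then finite over that gerbe. We let $B'$ be its closure in the projective completion of $V^{\oplus\rk V}$ over $B$.

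The generic fibre of $V|_{B'}$ is a gerbe over the affine space $\A_w=\A^{\rk V}_{k(B')}$, so it has the same chains as $\A_w$. If $c$ lies over $w$ and $\tilde c$ is its pull-back to $\A_w$, then $c=\iota'(\tilde c)$, where $\iota'=(\deg\nu)^{-1}\iota\,\nu_*$.

\textit{Step 3.} By homotopy invariance (\cite{Ro}, Proposition 8.6), the cycle complex of an affine space over a field, with coefficients in Milnor $K$-theory, is exact in positive codimension. Thus on $\A_w$ a cycle of positive codimension is a boundary. Likewise, an element of $W$ which is supported in positive codimension and has zero divisor is a sum of tame symbols.

For surjectivity, let $z\in Z_n(T,\cF\oplus V)_\Lambda$. It lies over primes of degree at least $n$. Let $w$ have maximal degree among them. If $\deg w>n$, then $\tilde z_w=\partial a$ on $\A_w$. Regard $a$ as a chain on $V|_{B'}$. Subtracting $\partial\iota'(a)$ removes $z_w$ and otherwise changes $z$ only over primes of smaller degree. After finitely many steps $z$ lies over primes of degree $n$, and then it is a pull-back.

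For injectivity, let $z\in Z_n(T,\cF)_\Lambda$ and suppose that its pull-back is $\partial b$, where $b$ consists of functions on primes of degree $n+1$. Then $b$ lies over primes of $(T,\cF)$ of degree at least $n+1$. Let $w$ have maximal degree among them. Only $b_w$ contributes to the part of $\partial b$ over $w$, and this part is zero. So $\tilde b_w$ has zero divisor on $\A_w$.

If $\deg w>n+1$, then $\tilde b_w$ is a sum of tame symbols. Taking the same tame symbols on all of $V|_{B'}$ gives a chain $b'$ with $\partial b'=0$. Subtracting $\iota'(b')$ removes $b_w$, keeps $\partial b$, and otherwise changes $b$ only over primes of smaller degree. After finitely many steps $b$ lies over primes of degree $n+1$. Each $b_w$ is then a function without zeros or poles on the generic fibre of $V|_B$, so it comes from $B$. Thus $b$ is the pull-back of some $b_0\in W(T,\cF)_\Lambda$, and $z=\partial b_0$.
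\end{proof}

Let $p:Y\to X$ be proper of DM-type and let $\cF$ be coherent on $X$. Over a point $x$ of a smooth scheme over $X$, we can push cycles forward along $Y_x\times\cF(x)\to\cF(x)$ as in \cite{Vi}. This defines
\[p_*:Z_n(Y,\cF)_\Lambda\to Z_n(X,\cF)_\Lambda.\]
It is functorial and commutes with flat pull-back and with pull-back along surjections. For a vector bundle it is the usual push-forward of cycles, which takes boundaries to boundaries by means of norms (\cite{Vi}, Section 3; \cite{BS}, Appendix B).

For general $\cF$, a chain on $(Y,\cF)$ lying over the generic point of $S\subset X$ has the form $r_{Y*}q^*b$. Here $(r,q,V)$ is a model for $S$, $r_Y$ is the base change of $r$ to $Y$, and $b$ is a chain on $V\times_XY$. As $p_*\partial(r_{Y*}q^*b)=r_*q^*p_*\partial b$, we conclude that
\begin{equation}\label{kills}
\gamma\circ p_*\circ\partial=0.
\end{equation}

\begin{theorem}\label{push}
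Let $p:Y\to X$ be proper and admissible.\\
(i) The classes $\gamma(z)$, with $\cF$ coherent on $X$ and $z\in Z_n(Y,\cF)_\Lambda$, generate $A_n(Y)_\Lambda$. There is a unique homomorphism $p_*:A_n(Y)_\Lambda\to A_n(X)_\Lambda$ with $p_*\gamma(z)=\gamma(p_*z)$.\\
(ii) These maps are functorial, commute with flat pull-back, and extend both projective push-forward and the push-forward of cycles.\\
(iii) They commute with virtual pull-backs: Theorem \ref{relations} (i) holds, with coefficients in $\Lambda$, for every proper admissible $p$.
\end{theorem}
\begin{proof}
(i) Let $r:T\to Y$ be projective, $V$ a vector bundle on $T$ and $b\in Z_n(T,V)$. Call $(\cF,c)$ a \emph{representative} of $b$ if $\cF$ is coherent on $X$, $c\in Z_n(T,\cF)_\Lambda$, and $b$ and $c$ have the same pull-back to $A^\circ_n(T,\cF\oplus V)_\Lambda$. Representatives exist by Proposition \ref{approx}. By Proposition \ref{gysin} we have $r_*0^!_V[b]=\gamma(r_*c)$, which proves the first assertion.

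Put $\lambda_{T,V}(b)=\gamma((pr)_*c)$. By Proposition \ref{approx}, two representatives $(\cF,c)$ and $(\cF',c')$ agree in $A^\circ_n(T,\cF\oplus\cF'\oplus\cF_0)_\Lambda$. So $\lambda_{T,V}$ is well defined by (\ref{kills}), and it vanishes on boundaries. Representatives are preserved by pull-back along surjections $V'\to V$ and by projective push-forward. Lemma \ref{universal} now gives $p_*$.

It suffices to check the formula $p_*\gamma(z)=\gamma(p_*z)$ for $z=r_*q^*b$, with $q:\cF|_T\to V$ surjective. The maps $\cF\oplus V\to V$ given by $(u,v)\mapsto sq(u)+(1-s)v$ form a surjection over $T\times\A^1$. Pull back $b\times\A^1$ along it and apply Lemma \ref{homotopy} at $s=0$ and $s=1$. This shows that $(\cF,q^*b)$ is a representative of $b$, and the formula follows.

(ii) Each statement can be checked on the generators in (i). There it follows from the same statement for cycles and from Proposition \ref{gysin}.

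(iii) We use the notation of Theorem \ref{relations}. We first show that $\sigma p_*=q_*\sigma$ on $Z(G'',\cF)_\Lambda$, for $\cF$ coherent on $G'$. This is an equality of cycles, so we may tensor with $\Q$ and replace $G'$ by an affine smooth atlas. Then $G''$ is a DM stack. By \cite{LMB}, 16.6, and Chow's lemma, there is a projective surjection $e$ from a scheme onto $G''$ such that $pe$ is projective. Every rational cycle on $(G'',\cF)$ is a push-forward along $e$. So the equality follows from Proposition \ref{sigmaprop} (iii) for $e$ and $pe$.

The cycle $\sigma z$ lies on the sheaf $\cF\oplus\Ob$, which comes from $F'$. By (i) and (\ref{key}),
\[f^!p_*\gamma(z)=\gamma(\sigma p_*z)=\gamma(q_*\sigma z)=q_*\gamma(\sigma z)=q_*f^!\gamma(z).\qedhere\]
\end{proof}

When $X$ has affine stabilizers, $p_*$ is the push-forward of \cite{BS}: both maps send the generator $r_{Y*}0^!_V[b]$ to $r_*0^!_V[p_*b]$. We now show that admissibility is necessary.

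\begin{theorem}\label{sharp}
Let $p:Y\to X$ be a proper morphism of DM-type. The following are equivalent.\\
(i) The morphism $p$ is admissible.\\
(ii) There are homomorphisms $p_*:A_n(Y\times_XX')_\Q\to A_n(X')_\Q$, for all $n$ and all stacks $X'$ over $X$, which commute with pull-back along smooth $X$-morphisms $X''\to X'$ and are the usual push-forward when $X'$ is a scheme.
\end{theorem}
\begin{proof}
By Theorem \ref{push}, (i) implies (ii). Suppose that (ii) holds and (i) fails. We will construct a base change on which these requirements contradict each other.

\textit{Step 1.} The abelian rank of stabilizers is a constructible function, since Chevalley decompositions spread out. So (i) fails at some $\bar k$-point $y$. Put $x=p(y)$ and $\Gamma=\Aut(x)_\ant$. The group $\Gamma$ acts on the coarse space of the fibre $Y_x$, which is a proper algebraic space. By Remark \ref{admissible} it does not fix $y$.

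Let $O$ be the closure of the orbit of $y$. If $\Gamma$ fixed a point of $O$, it would act linearly, hence trivially, on all infinitesimal neighbourhoods of that point. It would then act trivially on the integral space $O$. So a closed orbit in $O$ has positive dimension. It gives a closed substack $BH'\subset Y\times_XB\Gamma$, where $H'\to\Gamma$ has finite kernel and image $H$, and $A=\Gamma/H$ is an abelian variety of dimension $g>0$. These data are defined over a finite extension of $k$. We carry out the rest of the construction over that extension, which we again call $k$.

\textit{Step 2.} Let $S$ be the dual abelian variety and $\cP$ the Poincar\'e bundle on $A\times S$. Its $\Gm$-torsor $\cP^\times$ is a commutative group scheme over $S$, an extension of $A$ by $\Gm$. Put $\widetilde\Gamma=\cP^\times\times_A\Gamma$, and let $\epsilon:P\to S$ be the classifying stack of $\widetilde\Gamma$. It is a stack over $X$ through $P\to B\Gamma\to X$.

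Let $s$ be a geometric point of $S$ whose image is not closed. We claim that all representations of $\widetilde\Gamma_s$ are trivial. If $\Gm$ acts with a weight $m\ne0$, then by commutativity there is a character of $\widetilde\Gamma_s$ of weight $m$. Let $(m,\chi)$ be its restriction to $\Gm\times H$. The character trivializes $\cP_s^m\otimes L_\chi$, where $L_\chi$ is the line bundle obtained from the $H$-torsor $\Gamma\to A$ and $\chi$. All characters of $H$ are defined over $\bar k$. Hence $ms$, and therefore $s$, is defined over $\bar k$, a contradiction. So every representation factors through $\Gamma$ and is trivial.

Let $S'\to S$ be a morphism from an integral scheme whose image is not a closed point. By the claim, $\widetilde\Gamma$ acts trivially on the generic fibre of a coherent sheaf on $P\times_SS'$. If the sheaf is torsion-free, the action is trivial everywhere, because $\widetilde\Gamma$ is flat. Thus every torsion-free coherent sheaf on $P\times_SS'$ is pulled back from $S'$.

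\textit{Step 3.} Put $n=\dim P-g-1$. We show that push-forward from the closed fibres is an isomorphism
\begin{equation}\label{fibres}
\bigoplus_{s\in S\text{ closed}}A_n(P_s)\xrightarrow{\ \sim\ }A_n(P).
\end{equation}
Let $r:T\to P$ be projective and $V$ a vector bundle on $T$. Call an integral closed substack $B\subset V$ \emph{horizontal} if it is not contained in a closed fibre of $V\to S$. For such a $B$, replace $T$ by the closure of the image of $B$, and let $S'\subset S$ be the image of $T$.

Then $T$ is closed in $\pp(\cE)$ for a torsion-free coherent sheaf $\cE$ on $P\times_SS'$. By Step 2, $\cE$ comes from $S'$. Closed substacks of a gerbe come from its base, so $T=P\times_S\bar T$ for a projective $S$-scheme $\bar T$. By Step 2 again, $V$ comes from a bundle $\bar V$ on $\bar T$. Hence $B$ and all rational functions on $B$ come from a subvariety of $\bar V$.

This has two consequences. If $B$ has degree $n$, then $r_*0^!_V[B]\in\epsilon^*A_{-1}(S)=0$. If $B$ has degree $n+1$, then the part over a closed point $s$ of the divisor of a function on $B$ gives a class in $\epsilon^*A_{-1}(s)=0$ in $A_n(P_s)$.

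For $z\in Z_n(T,V)$ let $z_s$ be the sum of its components over $s$, and put $\lambda_{T,V}(z)=(r_*0^!_V[z_s])_s\in\bigoplus_sA_n(P_s)$. By the second consequence this vanishes on boundaries. It is clearly compatible with surjections and projective push-forward. Lemma \ref{universal} gives a left inverse of (\ref{fibres}), and by the first consequence (\ref{fibres}) is surjective.

\textit{Step 4.} The stack $Y\times_XP$ has the closed substack
\[Q=P\times_{B\Gamma}BH'=S\times B\Gm\times BH'\]
of dimension $\dim P+g$. Let $\cL$ be the universal line bundle on $B\Gm$. Using (ii), put
\[\kappa=p_*\big(c_1(\cL)^{2g+1}\cap[Q]\big)\in A_n(P)_\Q.\]
Let $v:S\times B\Gm\to P$ be the smooth morphism given by $\Gm\subset\widetilde\Gamma$. We show that $v^*\kappa\neq0$.

Compose $v$ with the smooth morphism $S\times\pp^1\to S\times B\Gm$ given by $\cO(1)$. The base change of $Q$ is $[\Gamma/H']\times S\times\pp^1$. This is a finite gerbe over $A\times S\times\pp^1$, on which the line bundle $\cL$ of $Q$ becomes the pull-back of $\cP\otimes\cO(1)$. By (ii), the pull-back of $\kappa$ to $S\times\pp^1$ is a zero-cycle whose degree is a nonzero multiple of
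\[\int_{A\times S\times\pp^1}c_1(\cP\otimes\cO(1))^{2g+1}=(2g+1)\int_{A\times S}c_1(\cP)^{2g}=(-1)^g(2g+1)!.\]
The last equality is Riemann--Roch together with $\chi(\cP)=(-1)^g$ (\cite{Mu}, \S\S13, 16).

\textit{Step 5.} We show that $v^*\kappa=0$. Let $\ell$ be a prime invertible in $k$. The $\ell$-th power map from $\cP^\times$ to $(\cP^\ell)^\times=(\id\times[\ell])^*\cP^\times$ defines a morphism $\mu:P\to P$ over $B\Gamma$ which covers $[\ell]:S\to S$. It is a finite gerbe followed by a base change of $[\ell]$, so it is smooth of relative dimension $0$. On $Q$, and on the source of $v$, it induces $[\ell]$ on $S$ and the $\ell$-th power map on $B\Gm$. By (ii) we obtain
\[\mu^*\kappa=\ell^{2g+1}\kappa.\]
Write $\kappa=\sum_s\kappa_s$ according to (\ref{fibres}). The class $v^*\kappa_s$ has codimension one on $B\Gm\otimes k(s)$, so it equals $a_sc_1(\cL)$ with $a_s\in\Q$. Comparing components in the last equation gives $\ell a_{\ell s}=\ell^{2g+1}a_s$ for every closed point $s$. So the finite set $\Sigma=\{s:a_s\ne0\}$ satisfies $[\ell]^{-1}\Sigma=\Sigma$. As $[\ell]$ is finite \'etale of degree $\ell^{2g}>1$, the set $\Sigma$ is empty. Hence $v^*\kappa=0$, which contradicts Step 4.
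\end{proof}

\begin{remark}\label{motivic}
For a nonzero abelian variety $A$, the proper representable morphism $\Spec k\to BA$ is not admissible. Motivic Borel--Moore homology has push-forwards for all proper representable morphisms, compatible with smooth base change (\cite{Kh}). By Theorem \ref{sharp}, its identification with rational Chow groups of algebraic spaces cannot be extended to Kresch's groups of all stacks compatibly with smooth pull-back.
\end{remark}

\section{Applications}
In Theorem 2.1.12 of \cite{Kr} three statements assume a stratification by global quotients: the existence of Gysin maps for l.c.i.\ morphisms, the ring structure for smooth stacks, and homotopy invariance for vector bundle stacks. We remove this assumption from all three.

\subsection{Gysin maps and Chow rings}
We call a morphism $f$, not necessarily of DM-type, \emph{l.c.i.}\ if $L_f$ is perfect of amplitude $[-1,1]$. The identity of $L_f$ is then a perfect obstruction theory. For two composable l.c.i.\ morphisms, the transitivity triangle is a compatible triple. Section 4 therefore gives the following.

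\begin{corollary}\label{lci}
Every l.c.i.\ morphism of Artin stacks has refined Gysin maps on integral Chow groups. They are functorial, they equal flat pull-back for smooth morphisms, and they commute with flat pull-back, projective push-forward and each other.\qed
\end{corollary}
Any morphism between two stacks which are smooth over a common base is l.c.i., because the cotangent complex of a smooth morphism is perfect of amplitude $[0,1]$.

\begin{theorem}\label{ring}
Let $X$ be a smooth Artin stack with diagonal $\Delta$. The product $a\cdot b=\Delta^!(a\times b)$ makes $A_*(X)$ a commutative ring with unit $[X]$, graded by codimension. For every morphism $f:Y\to X$ of smooth Artin stacks, $f^!$ is a ring homomorphism.
\end{theorem}
\begin{proof}
We use the exterior product of \cite{Kr}. For $b=r_*0^!_V[B]$, the map $a\mapsto a\times b$ is composed of a flat pull-back, projective push-forwards and $0^!_V$. By Theorem \ref{relations}, it follows that $(f\times\id)^!(a\times b)=f^!a\times b$ for every l.c.i.\ morphism $f$, and similarly in the second variable.

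Now apply Corollary \ref{lci}. The identity $(\Delta\times\id)\Delta=(\id\times\Delta)\Delta$ gives associativity. The symmetry of $\Delta$ gives commutativity, and $\mathrm{pr}_1\Delta=\id$ shows that $[X]$ is a unit. The identity $\Delta f=(f\times f)\Delta$ shows that $f^!$ is multiplicative. Functoriality for $Y\to X\to\Spec k$ gives $f^![X]=[Y]$.
\end{proof}

\begin{example}
In \cite{BS} the Chow groups of a stack locally of finite type are defined as the inverse limit over its open substacks of finite type. The restriction maps are ring homomorphisms, so Theorem \ref{ring} extends to such stacks. In particular $\mathfrak M_{1,0}$ and the universal Picard stack of degree zero over it have integral Chow rings, although their generic stabilizers are not affine. On the other hand, the universal curve over $\mathfrak M_{1,0}$ is not admissible. By Theorem \ref{sharp} it has no push-forward compatible with all base changes.
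\end{example}

\subsection{Vector bundle stacks}
\begin{theorem}
Let $X$ be any Artin stack and $\pi:\mathfrak E\to X$ a vector bundle stack of rank $e$. Then $\pi^*:A_n(X)\to A_{n+e}(\mathfrak E)$ is an isomorphism. Its inverse is the Gysin map of the zero section $0:X\to\mathfrak E$.
\end{theorem}
\begin{proof}
All morphisms below are morphisms between smooth $X$-stacks, so Corollary \ref{lci} applies. From $\pi\circ0=\id$ we get $0^!\pi^*=\id$.

Let $m:\mathfrak E\times\A^1\to\mathfrak E$ be scalar multiplication, and let $i_0,i_1:\mathfrak E\to\mathfrak E\times\A^1$ be the inclusions at $0$ and $1$. Both $i_0^!$ and $i_1^!$ are left inverse to the pull-back along $\mathfrak E\times\A^1\to\mathfrak E$, which is an isomorphism. So $i_0^!=i_1^!$. As $mi_0=0\circ\pi$ and $mi_1=\id$, we obtain
\[\pi^*0^!=i_0^!m^!=i_1^!m^!=\id.\qedhere\]
\end{proof}

\end{document}
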